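\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rings}{\mathrm{CAlg}(\mathrm{Pr}^{L}_{\mathrm{st}})}
\newcommand{\adm}{\leq_{\cO}}
\newcommand{\tEP}{\widetilde{E}\cP}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
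\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[Incomplete stable categories for compact Lie groups]{Incomplete stable categories and the tom Dieck splitting for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a symmetric monoidal stable category to every transfer system $\cO$ on the closed subgroups of a compact Lie group, allowing transfers of positive codimension. We prove the tom Dieck splitting in this category, with its shifts by adjoint representations, and show that the Wirthm\"uller isomorphism holds exactly for the admissible orbits. The categories have a universal property and an axiomatic characterization. They include those of Blumberg and Hill, where the group is finite, and those of Lewis, where $\cO$ comes from a universe.
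\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact Lie group $G$ has many stable categories, and they differ in the transfers that they support. The classical ones are indexed on a universe $U$. Lewis showed that such a category depends only on which orbits embed in $U$, and he proved the Wirthm\"uller isomorphism and the tom Dieck splitting for it \cite{LewisChange, LewisSplitting}, extending the results for a complete universe \cite{tomDieck, LMS}.

Blumberg and Hill \cite{BH} went beyond universes when $G$ is finite. They stabilize the algebras over an arbitrary $N_\infty$ operad, and they prove a tom Dieck splitting with one summand for each admissible orbit and a Wirthm\"uller isomorphism for the same orbits. The finite case has since been recast in terms of incomplete Mackey functors by Smith (see the account in \cite{BHK}) and by Marc \cite{Marc}, and in terms of parametrized semiadditivity by Cnossen, Lenz, and Linskens \cite{CLL}.

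These methods rest on finite sets with a group action, and so they produce transfers only along inclusions of finite index. Blumberg and Mandell stress this limitation of operads \cite[\S 1]{BM}, and the incomplete systems for compact Lie groups in the recent work of Hilman, Juran, and Stewart \cite{HJS} also consist of inclusions of finite index. Even the circle transfer is therefore out of reach. As far as we know, the incomplete stable categories with dimension-shifting transfers that have been studied all come from inverting representation spheres.

This paper removes both restrictions: $G$ is any compact Lie group, and the system of transfers is arbitrary. A \emph{transfer system} $\cO$ is a partial order $\adm$ on the closed subgroups of $G$ which refines inclusion and is closed under conjugation and restriction. We call $H/K$ \emph{admissible} if $K\adm H$. There is no condition on the index.

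We treat all subgroups at once. A \emph{$G$-theory} is a compatible collection of stable presentably symmetric monoidal $\infty$-categories $\cC_H$, with induction functors satisfying the double coset and projection formulas (Definition~\ref{def:theory}). It is \emph{$\cO$-stable} if $H/K_+$ is dualizable in $\cC_H$ whenever $K\adm H$.

\begin{theorem}\label{thm:A}
For every compact Lie group $G$ and transfer system $\cO$, there is an initial $\cO$-stable $G$-theory $\uSp_\cO$. Its value $\Sp^G_\cO$ at $G$ is compactly generated by the orbits. It has jointly conservative symmetric monoidal functors $\Phi^H\colon\Sp^G_\cO\to\Sp$ with $\Phi^H\Sigma^\infty_\cO X\simeq\Sigma^\infty X^H$.
\end{theorem}

We call $\Sp^G_\cO$ the \emph{$\cO$-stable category}. Our main result computes the fixed points of its suspension spectra. Write $WH=N_G(H)/H$, and let $\Ad(WH)$ be the adjoint representation of this group.

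\begin{theorem}\label{thm:B}
For based $G$-spaces $X$ there is a natural equivalence
\[
\bigvee_{(H),\ H\adm G}\Sigma^\infty\big(S^{\Ad(WH)}\wedge X^H\big)_{hWH}\xrightarrow{\ \simeq\ }\big(\Sigma^\infty_\cO X\big)^G,
\]
where the wedge runs over conjugacy classes. For $\cO\subset\cO'$, the canonical functor $\Sp^G_\cO\to\Sp^G_{\cO'}$ induces the inclusion of wedge summands.
\end{theorem}

The Wirthm\"uller isomorphism holds as well, and so does its converse.

\begin{theorem}\label{thm:C}
Let $H\leq G$, and let $L$ be the tangent $H$-representation of $G/H$ at the identity coset. The following are equivalent.
\begin{enumerate}
\item The orbit $G/H$ is admissible.
\item There is a natural equivalence $G_+\wedge_HY\simeq F_H(G_+,S^L\wedge Y)$ for $Y\in\Sp^H_\cO$.
\item The object $\Sigma^\infty_\cO G/H_+$ is dualizable.
\end{enumerate}
More generally, a closed smooth $G$-manifold is dualizable in $\Sp^G_\cO$ if and only if all of its orbits are admissible.
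\end{theorem}

One may ask whether a still more general kind of indexing would give further categories of the same sort. The next theorem says that it would not: the axioms of a transfer system appear in its conclusion. Here $\cP_K$ is the family of proper subgroups of $K$.

\begin{theorem}\label{thm:D}
A $G$-theory $\cD$ is equivalent to $\uSp_\cO$ for some transfer system $\cO$, necessarily unique, if and only if the following hold for every $H\leq G$.
\begin{enumerate}
\item[(a)] The orbits form a set of compact generators of $\cD_H$.
\item[(b)] The unit map $\bS\to(\Sigma^\infty\tEP_H)^H$ is an equivalence.
\item[(c)] For each $K\leq H$, either $\Sigma^\infty H/K_+$ is dualizable in $\cD_H$, or the spectrum $(\Sigma^\infty H_+\wedge_K\tEP_K)^H$ is zero.
\end{enumerate}
\end{theorem}

The spectrum in (c) is the contribution of $K$ to the $H$-fixed points. From this characterization we recover the two known families.

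\begin{theorem}\label{thm:E}
If $\cO$ is the transfer system of a universe $U$, then $\Sp^G_\cO$ is the symmetric monoidal $\infty$-category of $G$-spectra indexed on $U$. If $G$ is finite and $\cO$ is the transfer system of an $N_\infty$ operad, then $\Sp^G_\cO$ is the $\infty$-category underlying the $\cO$-spectra of \cite{BH}.
\end{theorem}

Thus Theorems~\ref{thm:B} and~\ref{thm:C} contain the splitting and the Wirthm\"uller isomorphism of Blumberg and Hill.

It is easy to give examples outside both families. Let $G$ be $SO(3)$ or a torus of rank at least two, and let the only nontrivial relations in $\cO$ be $e\adm H$ for all $H$. Then $G_+$ is dualizable, and
\[
\big(\Sigma^\infty_\cO X\big)^G\simeq\Sigma^\infty X^G\vee\Sigma^\infty\big(S^{\Ad(G)}\wedge X\big)_{hG}.
\]
Since $G$ contains $C_2\times C_2$, it does not act freely on the unit sphere of any nonzero representation. By Corollary~\ref{cor:spheres}, the sphere of a nontrivial $G$-representation is therefore never invertible in this category. For $G=S^1$, one can take all inclusions of finite subgroups together with $e\adm S^1$. The resulting theory is genuine at every finite subgroup and has exactly one dimension-shifting transfer. A universe giving $C_2\adm C_4$ would give a second one.

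Our construction is an induction on the group. We take the category already built over the proper subgroups and glue on a copy of $\Sp$, along a Tate construction that kills only what is coinduced from admissible proper subgroups. Several of the ideas are borrowed. Descriptions of genuine $G$-spectra by gluing are developed in \cite{Glasman, AMR}. The description of a Tate construction by a Verdier quotient, with its multiplicative universal property, is due to Nikolaus and Scholze \cite{NS}. For the complete transfer system, universal properties in terms of duality were found by Campion \cite{Campion} and Cnossen \cite{Cnossen}. The formal part of our proof of the Wirthm\"uller isomorphism follows Cnossen's twisted ambidexterity, which builds on Klein's dualizing spectrum \cite{Klein}. The reduction of the splitting to one orbit type at a time is tom Dieck's.

We do not construct a point-set model or multiplicative norms. For universes, Lewis \cite{LewisSplitting} also splits the fixed points by a normal subgroup $N$ as a $G/N$-spectrum, and we do not generalize that result.

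\section{Transfer systems and $G$-theories}

This section sets up the categorical framework and draws the formal consequences of $\cO$-stability. We work with $\infty$-categories throughout. Subgroups are closed, and induction on $G$ means induction on the pair $(\dim G,|\pi_0G|)$ in the lexicographic order.

\begin{notation}
Let $\cS^G$ be the $\infty$-category of $G$-spaces, that is, of presheaves on the orbit $\infty$-category $\Orb_G$. We identify $\cS^G_{/(G/H)}$ with $\cS^H$. For a family $\cF$, presheaves on the full subcategory $\Orb_\cF$ are the $G$-spaces over $E\cF$, and we call them $\cF$-spaces. We write $\cP=\cP_G$ for the family of proper subgroups, $\tEP$ for the cofiber of $E\cP_+\to S^0$, and
\[
Q(G/K)=G_+\wedge_K\tEP_K.
\]
Mapping spectra are denoted by $\map$.
\end{notation}

\begin{lemma}\label{lem:Q}
The space $Q(G/K)^J$ is contractible unless $J$ is conjugate to $K$. The map $G/K_+\to Q(G/K)$ induces an equivalence $WK_+\simeq Q(G/K)^K$.
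\end{lemma}

\begin{proof}
There is a cofiber sequence
\begin{equation}\label{eq:Q}
(G\times_KE\cP_K)_+\to G/K_+\to Q(G/K).
\end{equation}
The fiber of $(G\times_KE\cP_K)^J\to(G/K)^J$ over $gK$ is $(E\cP_K)^{g^{-1}Jg}$. It is contractible if $J$ is not conjugate to $K$. It is empty if $J=K$, since a compact Lie group is not isomorphic to a proper subgroup of itself.
\end{proof}

\subsection{Transfer systems}

The following definition is due to Rubin \cite{Rubin} and to Balchin, Barnes, and Roitzheim \cite{BBR} for finite groups. A global version for compact Lie groups is studied in \cite{Barrero}.

\begin{definition}
A \emph{transfer system} $\cO$ for $G$ is a partial order $\adm$ on the subgroups of $G$, refining inclusion, such that $K\adm H$ implies
\begin{enumerate}
\item $gKg^{-1}\adm gHg^{-1}$ for all $g\in G$, and
\item $K\cap J\adm J$ for all $J\leq H$.
\end{enumerate}
We also write $\cO$ for its restriction to a subgroup.
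\end{definition}

\begin{definition}
A map $p\colon A\to B$ of $G$-spaces is \emph{$\cO$-finite} if, for every $G/H\to B$, the fiber is equivalent to a finite $H$-CW complex with cells of types $H/K$, $K\adm H$. A closed smooth $G$-manifold $M$ is \emph{admissible} if $G_x\adm G$ for all $x\in M$.
\end{definition}

Pullbacks of $\cO$-finite maps are $\cO$-finite. By axiom (1), $G/K$ is an admissible manifold when $K\adm G$. By axiom (2), an admissible $G$-manifold is an admissible $H$-manifold for every $H\leq G$. Compact smooth $H$-manifolds are finite $H$-CW complexes \cite{Illman}, so $M\to *$ is $\cO$-finite for every admissible $M$.

\subsection{Theories}

Let $\Rings$ be the $\infty$-category of stable presentably symmetric monoidal $\infty$-categories and symmetric monoidal left adjoints. We extend a functor $\cC\colon\Orb_\cF^\op\to\Rings$ to all $\cF$-spaces by $\cC(B)=\lim_{G/H\to B}\cC(G/H)$. A map $f$ then induces a functor $f^*$ with a right adjoint $f_*$.

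\begin{definition}\label{def:theory}
The functor $\cC$ is an \emph{$\cF$-theory} if the following hold for all maps $f\colon A\to B$ of $\cF$-spaces.
\begin{enumerate}
\item[(T1)] The functor $f^*$ has a left adjoint $f_!$.
\item[(T2)] For $g\colon B'\to B$, with projections $f'\colon A\times_BB'\to B'$ and $g'\colon A\times_BB'\to A$, the map $f'_!g'^*\to g^*f_!$ is an equivalence.
\item[(T3)] The map $f_!(Y\otimes f^*Z)\to f_!Y\otimes Z$ is an equivalence.
\end{enumerate}
A \emph{morphism} of theories is a natural transformation $F$ for which the maps $f_!F\to Ff_!$ are equivalences. We write $\Th(\cF)$ for the resulting $\infty$-category. When $\cF$ consists of all subgroups, we speak of \emph{$G$-theories} and write $\Th(G)$.
\end{definition}

The $G$-theories are the fiberwise stable presentably symmetric monoidal $G$-categories of \cite{MW, Cnossen}. Passing to right adjoints in (T2) shows that the functors $f_*$ also commute with pullback.

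\begin{lemma}\label{lem:local}
It suffices to check \textup{(T1)--(T3)}, and the condition on morphisms, when $f$ and $g$ are maps of orbits. Consequently
\[
\Th(\cF)\simeq\lim_{G/H\in\Orb_\cF^\op}\Th(H).
\]
\end{lemma}

\begin{proof}
If (T1) holds for maps of orbits, then limits and colimits in each $\cC(B)$ are computed orbitwise. Every $f^*$ preserves them, and so has a left adjoint. Writing $A=\colim A_\alpha$ with the $A_\alpha$ orbits, we have
\[
f_!Y\simeq\colim_\alpha\,(f|_{A_\alpha})_!(Y|_{A_\alpha}).
\]
Colimits of $G$-spaces are stable under pullback, so this formula gives all the conditions when $B$ and $B'$ are orbits and $A$ is arbitrary. For general $B$, the functor $f^*$ is the limit of the functors $\cC(t)\to\cC(A\times_Bt)$ over the orbits $t\to B$. Their left adjoints commute with the transition functors, so $f_!$ is computed orbitwise \cite[4.7.4.18]{HA}. The conditions follow in general, since pullbacks to orbits are jointly conservative.

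For the last statement, $\Orb_\cF$ is the colimit of its slices, as is any small $\infty$-category. The slice over $G/H$ is $\Orb_H$, and we have just seen that the conditions on objects and morphisms can be checked on slices.
\end{proof}

If stability is dropped from Definition~\ref{def:theory}, then $B\mapsto\cS^G_{/B}$ is the initial object; see \cite{MW} and \cite[\S 2]{Cnossen}. Adding basepoints, every $G$-theory receives a unique morphism
\[
\Sigma^\infty\colon(\cS^G_{/B})_*\to\cC(B).
\]
We often omit $\Sigma^\infty$, and we write $X\wedge E$ for $\Sigma^\infty X\otimes E$.

\begin{notation}
We put $\cC_H=\cC(G/H)$. For $p\colon G/H\to *$, the functors $p^*$, $p_!$, and $p_*$ are also written $\res_H$, $G_+\wedge_H(-)$, and $F_H(G_+,-)$. The categorical fixed points of $E\in\cC_G$ are
\[
E^H=\Gamma^HE=\map(\one,\res_HE)\simeq\map(G/H_+,E).
\]
For a based $G$-space $X$, the symbol $\Gamma^HX$ means $\Gamma^H\Sigma^\infty X$, while $X^H$ always means the fixed-point space.
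\end{notation}

\subsection{Isotropy separation}

Let $\cE,\cZ\in\Rings$, and let $\tau\colon\cE\to\cZ$ be accessible, exact, and lax symmetric monoidal. The \emph{gluing} $\Gl(\tau)=\cE\times_\cZ\cZ^{\Delta^1}$ is the $\infty$-category of triples
\[
(Y\in\cE,\ Z\in\cZ,\ Z\to\tau Y).
\]
It lies in $\Rings$, with colimits and tensor products computed in the first two entries, and the defining pullback is a pullback of $\infty$-operads. Hence a map $\cA\to\Gl(\tau)$ in $\Rings$ consists of maps $F_1\colon\cA\to\cE$ and $F_0\colon\cA\to\cZ$ in $\Rings$ and a monoidal transformation $F_0\to\tau F_1$. See \cite[\S A.8]{HA} and \cite{Shah}.

Now let $\cD$ be a $G$-theory and let $j\colon E\cP\to *$. Since $E\cP\times E\cP\simeq E\cP$, axiom (T2) shows that $j_!$ and $j_*$ are fully faithful, and (T3) gives $j_!j^*E\simeq E\cP_+\wedge E$. Thus $i^*=\tEP\wedge(-)$ is a symmetric monoidal localization of $\cD_G$ onto the kernel $\cD^\Phi$ of $j^*$. This is a symmetric monoidal recollement, and by the same references
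\begin{equation}\label{eq:recollement}
\cD_G\simeq\Gl\big(i^*j_*\colon\cD(E\cP)\to\cD^\Phi\big).
\end{equation}
We call $E\in\cD_G$ \emph{torsion} if $i^*E=0$. The torsion objects form a tensor ideal, and morphisms of theories preserve them. A map of torsion objects is an equivalence as soon as its restriction to each proper subgroup is one.

\subsection{$\cO$-stability}

\begin{definition}
An $\cF$-theory $\cC$ is \emph{$\cO$-stable} if $H/K_+$ is dualizable in $\cC_H$ for all $K\adm H$ with $H\in\cF$. Such theories span a full subcategory $\Th_\cO(\cF)$.
\end{definition}

\begin{proposition}\label{prop:formal}
An $\cF$-theory $\cC$ is $\cO$-stable if and only if it satisfies the following condition.
\begin{enumerate}
\item[(V)] For $K\adm H$ with $K\neq H$ and $H\in\cF$, every object $F_K(H_+,Y)$ of $\cC_H$ is torsion.
\end{enumerate}
In that case, the following canonical maps are equivalences for every $\cO$-finite map $p\colon A\to B$ of $\cF$-spaces:
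\begin{enumerate}
\item $p_*Y\otimes Z\to p_*(Y\otimes p^*Z)$;
\item $g_!p'_*Y\to p_*g'_!Y$, where $g\colon B'\to B$ is any map of $\cF$-spaces and $p'$, $g'$ are the projections from $A\times_BB'$;
\item $Fp_*Y\to p_*FY$, where $F\colon\cC\to\cD$ is any morphism of $\cO$-stable theories.
\end{enumerate}
\end{proposition}

The map in (2) is adjoint to $p^*g_!p'_*\simeq g'_!p'^*p'_*\to g'_!$.

\begin{proof}
For the map $q\colon H/K\to *$ of $H$-spaces, (T3) identifies the internal hom $\Hom(H/K_+,Z)$ with $q_*q^*Z$. Suppose that $K\neq H$ and that $H/K_+$ is dualizable. The symmetric monoidal functor $i^*$ kills $H/K_+$, and so it kills the dual $q_*\one$. It then kills $q_*Y$, which is a module over $q_*\one$. Thus $\cO$-stability implies (V). In the other direction, (1) for $q$ says in particular that $\Hom(H/K_+,\one)\otimes Z\to\Hom(H/K_+,Z)$ is always an equivalence, so that $H/K_+$ is dualizable. It remains to prove (1)--(3) for theories satisfying (V).

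The three maps are compatible with pullback along maps $G/H\to B$. By induction on $G$, we may therefore assume that $\cF$ contains $G$, that $B=*$, and that the statements hold for all proper subgroups. If $A$ is a finite colimit of spaces $A_\alpha$, then $p_*Y$ is the limit of the $(p|_{A_\alpha})_*(Y|_{A_\alpha})$, and likewise for $p'_*$. All the functors involved are exact, so each of the three maps is the limit of the corresponding maps for the $A_\alpha$. This reduces us to $A=G/K$ with $K\adm G$, and we may assume $K\neq G$.

Since $G/K\to *$ is $\cO$-finite, the three maps are equivalences on proper subgroups. We need only show that their sources and targets are torsion. This is immediate from (V), except for the source of (2). There we have
\[
\tEP\wedge g_!p'_*Y\simeq g_!(g^*\tEP\wedge p'_*Y).
\]
The pullback of $g^*\tEP\wedge p'_*Y$ along a map $G/J\to B'$ vanishes for $J\neq G$ because $\res_J\tEP$ is contractible. It vanishes for $J=G$ by base change and (V). So this object is zero.
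\end{proof}

\section{The $\cO$-stable category}

Our goal in this section is the following theorem. Its second and third assertions are what make the initial object computable.

\begin{theorem}\label{thm:initial}
The $\infty$-category $\Th_\cO(G)$ has an initial object $\uSp_\cO$. Its restriction to any subgroup $H$ is initial in $\Th_\cO(H)$. The unit functor $\Sp\to\uSp_\cO^\Phi$ is an equivalence.
\end{theorem}

We write $\Sp^H_\cO=\uSp_\cO(G/H)$, and $\Sigma^\infty_\cO$ for the suspension spectrum functor of this theory. We first construct the gluing functor.

\subsection{The incomplete Tate construction}\label{sec:tate}

Let $\cC$ be an $\cO$-stable $\cP$-theory, and put $\cE=\cC(E\cP)$. For a proper subgroup $K\adm G$, the map $p_K\colon G/K\to E\cP$ is $\cO$-finite. Let $\cI\subset\cE$ be the thick subcategory generated by the objects $p_{K*}Y$ for all such $K$ and all $Y\in\cC_K$. It is a tensor ideal by Proposition~\ref{prop:formal}(1).

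\begin{definition}
The \emph{$\cO$-Tate construction} is $\tau(Y)=\map_{\cE/\cI}(\one,Y)$, for $Y\in\cE$.
\end{definition}

The Verdier quotient is formed in a larger set-theoretic universe; the next lemma shows that $\tau$ takes small values. A compact Lie group has countably many conjugacy classes of subgroups \cite{Palais}. Choose a sequence $K_1,K_2,\dots$ of proper subgroups $K_n\adm G$ in which every conjugacy class of such subgroups occurs infinitely often, and put $p_n=p_{K_n}$. Define a tower in $\cE$ by
\[
b_0=\one,\qquad b_n=b_{n-1}\otimes\fib(\one\to p_{n*}\one).
\]
If there are no such subgroups, put $b_n=\one$ for all $n$.

\begin{lemma}\label{lem:tate}
The functor $\tau$ is exact and lax symmetric monoidal, and it vanishes on $\cI$. Moreover:
\begin{enumerate}
\item $\tau(Y)\simeq\colim_n\map_\cE(b_n,Y)$ under $\map_\cE(\one,Y)$, so that $\tau$ is an accessible functor $\cE\to\Sp$;
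\item if $T\colon\cE\to\Sp$ is exact, lax symmetric monoidal, and zero on $\cI$, then the space of monoidal transformations $\tau\to T$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem I.3.6]{NS}, the functor $\cE\to\cE/\cI$ is symmetric monoidal, and it identifies the exact lax symmetric monoidal functors on $\cE/\cI$ with those on $\cE$ that vanish on $\cI$. On a stably symmetric monoidal $\infty$-category, $\map(\one,-)$ is the initial exact lax symmetric monoidal functor to spectra \cite[\S 6]{Nikolaus}. This proves everything except (1).

Let $\tau'(Y)=\colim_n\map_\cE(b_n,Y)$. The map $\one\to p_{n*}\one$ becomes a split monomorphism after applying $p_n^*$, so $p_n^*b_n\to p_n^*b_{n-1}$ is null. Infinitely many transition maps in
\[
\tau'(p_{K*}Y)\simeq\colim_n\map(p_K^*b_n,Y)
\]
are therefore null, and $\tau'$ vanishes on $\cI$. The maps $b_n\to b_{n-1}$ have cofibers in $\cI$. Using the formula for mapping spectra in a Verdier quotient as a filtered colimit \cite[Theorem I.3.3]{NS}, we find
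\[
\tau(Y)\simeq\colim_n\map_{\cE/\cI}(b_n,Y)\simeq\colim_{N\in\cI_{/Y}}\tau'\big(\cofib(N\to Y)\big)\simeq\tau'(Y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:initial}}

We argue by induction on $G$. By Lemma~\ref{lem:local}, $\Th_\cO(\cP)$ is the limit of the $\Th_\cO(H)$ over the proper orbits. Each term has an initial object and the transition functors preserve these, by the inductive hypothesis. So $\Th_\cO(\cP)$ has an initial object $\cC$, and its restriction to each proper subgroup is initial. Let $\cE$ and $\tau$ be as in Section~\ref{sec:tate}. (For the trivial group, $\cP$ is empty and $\cE=0$.)

The $\infty$-category $\Orb_G$ is obtained from $\Orb_\cP$ by adjoining a terminal object. To extend $\cC$ to $\Orb_G$ is thus to give an object $\cC_G$ of $\Rings$ with a map $j^*\colon\cC_G\to\cE$. We take
\[
\cC_G=\Gl(\tau\colon\cE\to\Sp),
\]
with $j^*$ the first projection.

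\begin{lemma}
This extension is an $\cO$-stable $G$-theory, and $\Sp\simeq\cC^\Phi$.
\end{lemma}

\begin{proof}
The functor $j^*$ has adjoints $j_!Y=(Y,0,0)$ and $j_*Y=(Y,\tau Y,\mathrm{id})$. The first is fully faithful and satisfies the projection formula. By Lemma~\ref{lem:local}, only maps from proper orbits to $G/G$ need to be checked. These factor through $j$, so (T1) and (T3) follow by composition. Axiom (T2) follows from the same axiom over $E\cP$, because $j^*j_!\simeq\mathrm{id}$ and the product of two proper orbits is their fiber product over $E\cP$.

The formula for $j_!$ identifies $i^*$ with the second projection $\Gl(\tau)\to\Sp$. Hence $\cC^\Phi\simeq\Sp$, and $i^*j_*\simeq\tau$ as lax symmetric monoidal functors. For a proper subgroup $K\adm G$ we get $i^*F_K(G_+,Y)\simeq\tau(p_{K*}Y)=0$. So (V) holds.
\end{proof}

The next lemma completes the proof of the theorem.

\begin{lemma}
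For every $\cO$-stable $G$-theory $\cD$, the space of morphisms $\cC\to\cD$ is contractible.
\end{lemma}

\begin{proof}
The space of morphisms of the underlying $\cP$-theories is contractible. Fix one, and let $F\colon\cE\to\cD(E\cP)$ be its value at $E\cP$. An extension to a natural transformation on $\Orb_G$ is a map $\bar F\colon\cC_G\to\cD_G$ in $\Rings$ with an equivalence $j^*\bar F\simeq Fj^*$. Let $\phi=i^*j_*$ be the gluing functor of $\cD$. By \eqref{eq:recollement}, an extension amounts to a map $F_0=i^*\bar F\colon\cC_G\to\cD^\Phi$ in $\Rings$ and a monoidal transformation $F_0\to\phi Fj^*$.

By Lemma~\ref{lem:local}, the extension is a morphism of theories if and only if $j_!F\to\bar Fj_!$ is an equivalence. This map has torsion source, and it is an equivalence after applying $j^*$. So the condition is that $F_0j_!=0$, that is, that $F_0$ factor through the localization $i^*\colon\cC_G\to\Sp$. Since $\Sp$ is initial in $\Rings$, the space of such $F_0$ is contractible. We may take $F_0=ui^*$, where $u\colon\Sp\to\cD^\Phi$ is the unit functor.

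Let $v$ be the right adjoint of $u$. Both $j^*\dashv j_*$ and $u\dashv v$ are adjunctions of lax symmetric monoidal functors. They give equivalences of spaces of monoidal transformations
\[
\Map(ui^*,\phi Fj^*)\simeq\Map(ui^*j_*,\phi F)\simeq\Map(\tau,v\phi F).
\]
For a proper subgroup $K\adm G$, Proposition~\ref{prop:formal}(3) for $\cP$-theories and condition (V) for $\cD$ give
\[
\phi F(p_{K*}Y)\simeq i^*j_*p_{K*}FY\simeq i^*F_K(G_+,FY)=0.
\]
Thus $v\phi F$ vanishes on $\cI$, and $\Map(\tau,v\phi F)$ is contractible by Lemma~\ref{lem:tate}(2).
\end{proof}

\subsection{Geometric fixed points}

The functor $B\mapsto B^H$ from $H$-spaces to spaces preserves limits and colimits. Hence $B\mapsto\Fun(B^H,\Sp)$ is an $H$-theory. It is $\cO$-stable, because every orbit in it is either the unit or zero. Theorem~\ref{thm:initial} gives a unique morphism of $H$-theories
\[
\Phi^H\colon\uSp_\cO|_H\to\Fun((-)^H,\Sp).
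\]
We also write $\Phi^H$ for the composite $\Sp^G_\cO\to\Sp^H_\cO\to\Sp$.

\begin{proposition}\label{prop:geometric}
We have $\Phi^H\Sigma^\infty_\cO\simeq\Sigma^\infty(-)^H$ on based $H$-spaces over any base. On $\Sp^G_\cO$ we have $\Phi^G\simeq i^*$, and the functors $\Phi^H$ for $H\leq G$ are jointly conservative.
\end{proposition}

\begin{proof}
The first statement follows from the uniqueness of morphisms out of based spaces. The functor $\Phi^G$ kills torsion objects because $(E\cP)^G$ is empty. It therefore factors through $i^*$ by an endomorphism of $\Sp$ in $\Rings$, which must be the identity. If all $\Phi^HE$ vanish, then $i^*E=0$, and $j^*E=0$ by induction on $G$. So $E=0$.
\end{proof}

\section{Duality and fixed points}

We now prove the Wirthm\"uller isomorphism and use it to control the categorical fixed points. This will finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

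\subsection{The Wirthm\"uller isomorphism}

The splitting theorem requires equivariance for the Weyl group, so we work in families. Let $W$ be a compact Lie group and $M$ a closed smooth $(G\times W)$-manifold. Regard $M$ as an object of $\cS^G$ with an action of $W$, and let
\[
p\colon A=M_{hW}\to BW
\]
be the resulting map of $G$-spaces, where $G$ acts trivially on $BW$. The fiberwise one-point compactification of the tangent bundle defines a based space $S^{TM}$ over $A$.

\begin{theorem}\label{thm:wirth}
Suppose that $M$ is admissible as a $G$-manifold. In every $\cO$-stable $G$-theory $\cC$, the object $S^{TM}\in\cC(A)$ is invertible, and there is a natural equivalence
\[
\omega\colon p_!Y\xrightarrow{\ \simeq\ }p_*(S^{TM}\wedge Y).
\]
It is compatible with morphisms of $\cO$-stable theories and with pullback along $*\to BW$.
\end{theorem}

We first describe the geometric input. Choose an invariant metric on $M$. The map $(x,v)\mapsto(x,\exp_xv)$ identifies a small disk bundle in $TM$ with a neighborhood of the diagonal, and shrinking $v$ deforms this map into the diagonal without moving the first coordinate. By excision, the cofiber of
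\[
(M\times M\smallsetminus\Delta M)_+\to(M\times M)_+
\]
in based spaces over $M\times M$ is $\Delta_!S^{TM}$. Here the subscript denotes a disjoint section. All of this is $(G\times W)$-equivariant, so we obtain a collapse map
\[
c\colon\one\to\Delta_!S^{TM}
\]
over $A\times_{BW}A$. If we fix the first coordinate at $x\in M^H$, it becomes the map $c_x\colon\one\to x_!S^{T_xM}$ of based $H$-spaces over $M$ that collapses the complement of $x$. On $H$-fixed points, $c_x$ is the analogous map for the manifold $M^H$.

\begin{lemma}\label{lem:classical}
Let $N$ be a closed smooth manifold, let $x\in N$, and let $q\colon N\to *$. The map of spectra $\bS\to q_*x_!S^{T_xN}$ adjoint to $c_x$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume that $N$ is connected, of dimension $n$. Then $q_*x_!\bS$ is the dualizing spectrum $(\Sigma^\infty_+\Omega N)^{h\Omega N}$, which is equivalent to $S^{-n}$ because $N$ satisfies Poincar\'e duality \cite[Theorem A]{Klein}. So our map is a self-map of $\bS$, up to equivalence.

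Let $\bZ^w$ be the orientation system. A generator of $H^n(N,N\smallsetminus x;\bZ^w)$ is a map from $x_!S^{T_xN}$ to the parametrized spectrum $\Sigma^nH\bZ^w$. The composite
\[
\bS\to q_*x_!S^{T_xN}\to q_*\Sigma^nH\bZ^w
\]
is its image in $H^n(N;\bZ^w)\cong\bZ$, and this image is a generator. Hence the first map has degree $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wirth}]
The fibers of $p$ are restrictions of $M$, so $p$ and the projections $\pi_1,\pi_2\colon A\times_{BW}A\to A$ are $\cO$-finite. We claim that the adjoint
\[
\gamma\colon\one\to\pi_{1*}\Delta_!S^{TM}
\]
of $c$ is an equivalence. Morphisms of $\cO$-stable theories preserve $\gamma$ by Proposition~\ref{prop:formal}(3), so we may assume $\cC=\uSp_\cO$.

Every map $G/H\to A$ lifts to a point $x\in M^H$. By Proposition~\ref{prop:geometric}, it suffices to check that $\gamma$ becomes an equivalence after pulling back along each such map and applying $\Phi^H$. The pullback is the map $\one\to q_*x_!S^{T_xM}$ adjoint to $c_x$, where $q\colon M\to *$ is the projection of $H$-spaces. The morphism $\Phi^H$ commutes with $x_!$, and it commutes with $q_*$ by Proposition~\ref{prop:formal}(3). It therefore carries this map to the equivalence of Lemma~\ref{lem:classical} for $N=M^H$. This proves the claim.

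By (T3) and Proposition~\ref{prop:formal}(1), for $Z,Y\in\cC(A)$ we have
\begin{equation}\label{eq:linear}
(\pi_{1*}\Delta_!Z)\otimes Y\simeq\pi_{1*}(\Delta_!Z\otimes\pi_1^*Y)\simeq\pi_{1*}\Delta_!(Z\otimes Y).
\end{equation}
Taking $Z=\one$ and $Y=S^{TM}$ shows that $\pi_{1*}\Delta_!\one$ is inverse to $S^{TM}$. We define $\omega$ as the composite
\begin{align*}
p_!Y&\simeq p_!\big((\pi_{1*}\Delta_!S^{TM})\otimes Y\big)\simeq p_!\pi_{1*}\Delta_!(S^{TM}\wedge Y)\\
&\simeq p_*\pi_{2!}\Delta_!(S^{TM}\wedge Y)\simeq p_*(S^{TM}\wedge Y).
\end{align*}
The four steps are $\gamma$, equation~\eqref{eq:linear}, Proposition~\ref{prop:formal}(2) with $g=p$, and the identity $\pi_2\Delta=\mathrm{id}$. Each is compatible with morphisms and with pullback.
\end{proof}

Taking $W$ trivial and $M=G/K$ gives the familiar form.

\begin{corollary}\label{cor:wirth}
Let $K\adm G$ and $L=T_{eK}(G/K)$. In every $\cO$-stable $G$-theory $\cC$, the object $S^L\in\cC_K$ is invertible and $G_+\wedge_KY\simeq F_K(G_+,S^L\wedge Y)$. In particular,
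\[
\Gamma^G(G_+\wedge_KY)\simeq\Gamma^K(S^L\wedge Y).
\]
\end{corollary}

\subsection{Categorical fixed points}

In $\Sp^G_\cO$, the difference between categorical and geometric fixed points involves only admissible orbits.

\begin{lemma}\label{lem:fiber}
On $\Sp^G_\cO$, the fiber of $\Gamma^G\to\Phi^G$ is a sequential colimit of finite extensions of functors of the form
\[
E\mapsto\Gamma^K(Z\otimes\res_KE),
\]
where $K\adm G$ is proper and $Z\in\Sp^K_\cO$.
\end{lemma}

\begin{proof}
Computing maps in $\Gl(\tau)$ gives $\Gamma^GE\simeq\map_\cE(\one,j^*E)\times_{\tau(j^*E)}\Phi^GE$. By Lemma~\ref{lem:tate}(1), the fiber in question is
\[
\colim_n\map_\cE\big(\cofib(b_n\to\one),j^*E\big).
\]
The cofiber of $b_n\to\one$ is a finite extension of the objects
\[
b_{m-1}\otimes p_{m*}\one\simeq p_{m*}p_m^*b_{m-1}\simeq p_{m!}(S^{-L}\otimes p_m^*b_{m-1}),\qquad m\leq n.
\]
Here $L=T_{eK_m}(G/K_m)$, and the second equivalence is obtained by applying $j^*$ to Corollary~\ref{cor:wirth}. Each $p_{r*}\one$ is the dual of the dualizable object $j^*(G/K_r)_+$, so $b_{m-1}$ is dualizable. The spectrum of maps from the displayed object to $j^*E$ is therefore $\Gamma^{K_m}(Z\otimes\res_{K_m}E)$, with $Z=S^L\wedge p_m^*b_{m-1}^\vee$.
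\end{proof}

\begin{proposition}\label{prop:fixed}
\mbox{}
\begin{enumerate}
\item The orbits $G/H_+$ are compact generators of $\Sp^G_\cO$.
\item If $E\in\Sp^G_\cO$ and $\Phi^KE=0$ for all $K\adm G$, then $\Gamma^GE=0$.
\item If $G/K$ is not admissible, then $\Gamma^GQ(G/K)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $G$. The functors in Lemma~\ref{lem:fiber} preserve colimits by the inductive hypothesis, and so does $\Phi^G$. Hence $\Gamma^G$ preserves colimits, and all orbits are compact. If $\Gamma^HE=0$ for all $H$, then $j^*E=0$ by induction. It follows that $\Phi^GE\simeq\Gamma^GE=0$, so $E=0$. This proves (1).

For (2), let $K\adm G$ be proper and let $Z\in\Sp^K_\cO$. If $J\adm K$, then $J\adm G$ by transitivity, and so
\[
\Phi^J(Z\otimes\res_KE)\simeq\Phi^JZ\otimes\Phi^JE=0.
\]
By induction, $\Gamma^K(Z\otimes\res_KE)=0$. Lemma~\ref{lem:fiber} now gives $\Gamma^GE\simeq\Phi^GE=0$. Part (3) follows from (2) and Lemma~\ref{lem:Q}.
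\end{proof}

Together with Theorem~\ref{thm:initial} and Proposition~\ref{prop:geometric}, part (1) proves Theorem~\ref{thm:A}.

\subsection{Inadmissible orbits}

We next show that the construction makes no further manifolds dualizable.

\begin{theorem}\label{thm:manifold}
For a closed smooth $G$-manifold $M$, the object $\Sigma^\infty_\cO M_+$ is dualizable if and only if $M$ is admissible.
\end{theorem}

\begin{proof}
An admissible manifold is a finite colimit of admissible orbits, and so it is dualizable. Conversely, suppose that $M_+$ is dualizable, and let $K=G_x$ for some $x\in M$. Choose $H$ minimal among the subgroups with $K\leq H\adm G$. Suppose for a contradiction that $K\neq H$.

Form $\cE$, $\cI$, and $\tau$ for the group $H$. Since $K$ is proper in $H$, the functor $\Phi^K$ on $\Sp^H_\cO$ has the form $Tj^*$, with $T\colon\cE\to\Sp$ exact and symmetric monoidal. If $J\adm H$ is proper, then no $H$-conjugate of $J$ contains $K$, by transitivity and the minimality of $H$. Thus $(H/J)^K$ is empty. By Proposition~\ref{prop:formal}(3), $T(p_{J*}Y)$ is a limit over this space, so $T$ vanishes on $\cI$. Lemma~\ref{lem:tate}(2) provides a monoidal transformation
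\[
\Phi^H\simeq i^*\to\tau j^*\to Tj^*=\Phi^K.
\]
A monoidal transformation of symmetric monoidal functors is an equivalence on dualizable objects. Hence the closed manifolds $M^H\subset M^K$ have the same mod $2$ Betti numbers.

Remove from both manifolds the components that they have in common. What remains of $M^K$ contains $x$. Let $d$ be the largest dimension of one of its components. Each remaining component of $M^H$ is a proper closed submanifold of a remaining component of $M^K$, and so has dimension less than $d$. The $d$th Betti numbers therefore differ, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{cor:spheres}
A representation sphere $S^V$ is invertible in $\Sp^G_\cO$ if and only if $G_v\adm G$ for all $v\in V$.
\end{corollary}

\begin{proof}
If $S^V$ is invertible, then $\Sigma^\infty_\cO S^V_+\simeq\Sigma^\infty_\cO S^V\vee\one$ is dualizable, and Theorem~\ref{thm:manifold} applies. For the converse, apply Theorem~\ref{thm:wirth} to $M=S^V$ and pull $S^{TM}$ back to the origin.
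\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:manifold} gives the last statement and the equivalence of (1) and (3). Corollary~\ref{cor:wirth} shows that (1) implies (2). Given (2), take $Y=\tEP_H$. Then
\[
\Gamma^GQ(G/H)\simeq\Gamma^H(S^L\wedge\tEP_H)\simeq\Phi^HS^L\simeq\Sigma^\infty S^{L^H}\neq0,
\]
so (1) holds by Proposition~\ref{prop:fixed}(3).
\end{proof}

\section{The tom Dieck splitting}

This section proves Theorem~\ref{thm:B}. The classical construction of the summand for $H$ passes through the Wirthm\"uller isomorphism for $G/N_G(H)$. That orbit need not be admissible when $G/H$ is, so we use Theorem~\ref{thm:wirth} for $G/H$ with its Weyl group action.

\subsection{The inclusions of the summands}

Let $H\adm G$, let $M=G/H$, and let $W=\Aut_G(M)\cong WH$. Theorem~\ref{thm:wirth} gives an equivalence $p_!\one\simeq p_*S^{TM}$ in $\uSp_\cO(BW)=\Fun(BW,\Sp^G_\cO)$. Applying $\Gamma^G$, we obtain an equivalence of spectra with $W$-action
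\[
\Gamma^G(G/H_+)\simeq\map_{\uSp_\cO(M)}(\one,\Sigma^\infty_\cO S^{TM}).
\]
The functor $\Sigma^\infty_\cO$ is natural in the base. It therefore induces a $W$-map to the right-hand side from the suspension spectrum of the based space of $G$-equivariant sections of $S^{TM}\to M$.

Evaluation at $eH$ identifies this section space with $S^{L^H}$, where $L=T_{eH}M$. Intrinsically, it is the one-point compactification of the space of $G$-invariant vector fields on $M$. These vector fields form the Lie algebra of $\Aut_G(M)$, on which $W$ acts by the adjoint representation. We have thus constructed a map of spectra with $W$-action
\[
t_H\colon\Sigma^\infty S^{\Ad(W)}\to\Gamma^G(G/H_+).
\]

For a based $G$-space $X$, the space $X^H$ is the space of based $G$-maps $G/H_+\to X$. Composition gives a $W$-invariant map $\Gamma^G(G/H_+)\wedge X^H\to\Gamma^GX$.

\begin{definition}
Let $\theta_H$ be the natural composite
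\[
\Sigma^\infty\big(S^{\Ad(W)}\wedge X^H\big)_{hW}\xrightarrow{\ t_H\ }\big(\Gamma^G(G/H_+)\wedge X^H\big)_{hW}\to\Gamma^GX,
\]
and let $\theta$ be the sum of the $\theta_H$ over representatives of the conjugacy classes of subgroups $H\adm G$.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{lemma}\label{lem:thetaQ}
The map $\theta$ is an equivalence for $X=Q(G/K)$, for every $K\leq G$.
\end{lemma}

\begin{proof}
If $G/K$ is not admissible, the source vanishes by Lemma~\ref{lem:Q} and the target vanishes by Proposition~\ref{prop:fixed}(3).

Let $K\adm G$; we may assume that $K$ is the chosen representative of its class. By Lemma~\ref{lem:Q}, only the summand for $K$ is nonzero, and it is
\[
\Sigma^\infty\big(S^{\Ad(WK)}\wedge WK_+\big)_{hWK}\simeq\Sigma^\infty S^{L^K},
\]
where $L=T_{eK}(G/K)$. By naturality for $G/K_+\to Q(G/K)$, the map $\theta$ is the underlying map of $t_K$ followed by $\Gamma^G(G/K_+)\to\Gamma^GQ(G/K)$. The latter is induced from the $K$-map $S^0\to\tEP_K$. Since $\omega$ is natural in $Y$, it identifies $\theta$ with the composite
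\[
\Sigma^\infty S^{L^K}\to\Gamma^K(S^L)\to\Gamma^K(S^L\wedge\tEP_K)\simeq\Phi^K\Sigma^\infty_\cO S^L.
\]
The first arrow applies the functor $\Sigma^\infty_\cO$ to based $K$-maps $S^0\to S^L$, and the second applies the functor $\Phi^K$. Under the equivalence $\Phi^K\Sigma^\infty_\cO\simeq\Sigma^\infty(-)^K$ of Proposition~\ref{prop:geometric}, the composite is the identity of $\Sigma^\infty S^{L^K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The source of $\theta$ preserves colimits in $X$, and so does the target, by Proposition~\ref{prop:fixed}(1). It is thus enough to treat $X=G/K_+$, which we do by induction on $K$. The first term of the cofiber sequence \eqref{eq:Q} is a colimit of spaces $G/J_+$ with $J$ proper in $K$, so $\theta$ is an equivalence on it. It is an equivalence on the third term by Lemma~\ref{lem:thetaQ}, and hence on $G/K_+$.

If $\cO\subset\cO'$, then $\uSp_{\cO'}$ is $\cO$-stable and receives a unique morphism from $\uSp_\cO$. This morphism commutes with $\Sigma^\infty$ and with $\omega$, and therefore with $\theta_H$ for each $H\adm G$. This is the second statement.
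\end{proof}

\section{Comparisons}

We prove the axiomatic characterization first, and then check its hypotheses for the two earlier constructions.

\subsection{Proof of Theorem~\ref{thm:D}}

The theory $\uSp_\cO$ satisfies (a)--(c) by Theorem~\ref{thm:initial} and Proposition~\ref{prop:fixed}, and it determines $\cO$ by Theorem~\ref{thm:C}. Conversely, let $\cD$ satisfy (a)--(c). Define $K\adm H$ to mean that $H/K_+$ is dualizable in $\cD_H$. This relation is reflexive and invariant under conjugation. We show by induction on $G$ that it is a transfer system and that $\uSp_\cO\simeq\cD$. Thus we assume both statements for the restriction of $\cD$ to each proper subgroup.

\begin{lemma}
The relation $\adm$ is a transfer system.
\end{lemma}

\begin{proof}
Only instances of the axioms that involve $G$ need to be checked. Suppose that $K\adm G$ and that $J$ is proper. Then $\res_J(G/K_+)$ is dualizable in $\cD_J\simeq\Sp^J_\cO$. Theorem~\ref{thm:manifold}, applied to the $J$-manifold $G/K$, gives $K\cap J\adm J$.

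Next suppose that $K\adm J\adm G$ with $J$ proper, but that $G/K_+$ is not dualizable. Put $Q=Q(G/K)$, so that $\Gamma^GQ=0$ by (c). For $Z\in\cD_G$ we have
\[
Q\wedge Z\simeq G_+\wedge_K(\tEP_K\wedge\res_KZ).
\]
The orbits generate $\cD_K$, and $\tEP_K$ kills the proper ones. So $Q\wedge Z$ lies in the localizing subcategory generated by $Q$. Since $\Gamma^G$ preserves colimits, $\Gamma^G(Q\wedge Z)=0$. Taking $Z$ to be the dual of $G/J_+$ gives $\Gamma^JQ=0$.

On the other hand, Theorem~\ref{thm:B} applies to $\cD_J$. With Lemma~\ref{lem:Q}, it shows that $\Gamma^JQ$ has the summand
\[
\Sigma^\infty\big(S^{\Ad(W_JK)}\wedge(W_GK)_+\big)_{hW_JK},
\]
where the subscripts indicate the ambient groups. This is a Thom spectrum over a nonempty space, so it is nonzero. The contradiction proves transitivity.
\end{proof}

By the definition of $\cO$, the theory $\cD$ is $\cO$-stable. The following lemma finishes the proof of Theorem~\ref{thm:D}.

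\begin{lemma}
The morphism $F\colon\uSp_\cO\to\cD$ is an equivalence.
\end{lemma}

\begin{proof}
It is an equivalence at proper subgroups by induction. At $G$, it preserves colimits and takes the compact generators $G/H_+$ to compact generators. So it suffices to show that it induces an equivalence on $\map(G/H_+,\Sigma^\infty X)=\Gamma^HX$ for all based $G$-spaces $X$, and only $H=G$ remains. As in the proof of Theorem~\ref{thm:B}, we may take $X=Q(G/K)$.

If $G/K$ is not admissible, both spectra vanish, by Proposition~\ref{prop:fixed}(3) and by (c). If it is admissible, then $F$ is compatible with the equivalences
\[
\Gamma^GQ(G/K)\simeq\Gamma^K(S^L\wedge\tEP_K)\simeq S^{L^K}\wedge\Gamma^K\tEP_K.
\]
The first is Corollary~\ref{cor:wirth}, and the second comes from the equivalence of $K$-spaces $S^{L^K}\wedge\tEP_K\to S^L\wedge\tEP_K$. Both theories satisfy (b), so $F$ induces an equivalence on $\Gamma^K\tEP_K$.
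\end{proof}

By the proof of Theorem~\ref{thm:C}, $\Gamma^HQ(H/K)$ is nonzero in $\uSp_\cO$ when $K\adm H$. The two alternatives in (c) therefore exclude each other, and we obtain a recognition principle.

\begin{corollary}\label{cor:recognition}
Let $\cD$ be an $\cO$-stable $G$-theory satisfying \textup{(a)} and \textup{(b)}, in which $\Gamma^HQ(H/K)=0$ whenever $H/K$ is not admissible. Then $\uSp_\cO\to\cD$ is an equivalence.
\end{corollary}

\subsection{Universes}

Let $U$ be a $G$-universe, containing the trivial representation as usual. Define $\cO_U$ by declaring $H/K$ admissible if $K=H_u$ for some $u\in U$. This is a transfer system. Transitivity holds because $U\oplus U\cong U$ and $H_{(u,v)}=(H_u)_v$.

Let $\Sp^G_U$ be obtained from $\cS^G_*$ by inverting the spheres $S^V$ of the finite-dimensional subrepresentations $V\subset U$. The cyclic permutation of $S^V\wedge S^V\wedge S^V$ is equivariantly homotopic to the identity, since it comes from an action of $SO(3)$. By \cite[Corollary 2.22]{Robalo}, the inversion is then the colimit of copies of $\cS^G_*$ along the suspension functors, formed in presentable $\infty$-categories. This is the usual $\infty$-category of $\Omega$-spectra indexed on $U$; compare \cite[Appendix C]{GM}.

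\begin{proposition}\label{prop:universe}
There is a symmetric monoidal equivalence $\Sp^G_{\cO_U}\simeq\Sp^G_U$ under $\cS^G_*$.
\end{proposition}

\begin{proof}
Base change of the theory of spaces gives a $G$-theory $\cD(B)=\cS^G_{/B}\otimes_{\cS^G}\Sp^G_U$, as in \cite[\S\S 2, 4.1]{Cnossen}. Its value $\cD_H$ is obtained from $\cS^H_*$ by inverting the restrictions of the same spheres. Hence $\cD_H$ is compactly generated by the objects $S^{-V}\wedge H/J_+$, and
\[
\pi_k\Gamma^HX\cong\colim_{V\subset U}\,[S^{V+k},S^V\wedge X]^H.
\]
We check the hypotheses of Corollary~\ref{cor:recognition}.

For (a), let $E\in\cD_H$ have $\Gamma^JE=0$ for all $J\leq H$. By induction on $H$, it vanishes on proper subgroups. Then $S^V\wedge E\simeq S^{V^H}\wedge E$, so $\Gamma^J(S^V\wedge E)=0$ for all $J$ and $V$. Thus $E=0$. Condition (b) holds because $H$-maps into $S^V\wedge\tEP_H$ are the same as maps of $H$-fixed points. If $H/K$ is not admissible, then $S^{V+k}$ has no cells of type $H/K$. By Lemma~\ref{lem:Q}, every $H$-map from it to $S^V\wedge Q(H/K)$ is null, and so $\Gamma^HQ(H/K)=0$.

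Finally we verify (V). Let $K=H_u\neq H$, choose $V_0\subset U$ containing $u$, and let $V$ be the orthogonal complement of $V_0^H$ in $V_0$. Then $S^V$ is invertible in $\cD_H$, and $V^H=0$ while $V^K\neq0$. The inclusion $a\colon S^0\to S^V$ is $K$-null. Coinduction satisfies the projection formula for invertible objects, so $a\wedge F_K(H_+,Y)$ is null. Since $\tEP_H\wedge a$ is an equivalence, $F_K(H_+,Y)$ is torsion.
\end{proof}

\subsection{Finite groups}

Let $G$ be finite. Call a map $f\colon T\to S$ of finite $H$-sets admissible if $H_t\adm H_{f(t)}$ for all $t\in T$. Let $\cA_H$ be the $(2,1)$-category of finite $H$-sets in which a morphism from $S$ to $S'$ is a span $S\leftarrow T\to S'$ with admissible left leg.

Marc \cite{Marc} proves that the algebras in $G$-spaces over an $N_\infty$ operad with transfer system $\cO$ form the $\infty$-category of product-preserving presheaves of spaces on $\cA_G$. The $\cO$-spectra of \cite{BH} are defined as spectrum objects in these algebras. Their underlying $\infty$-category is therefore the stabilization $\Fun^\times(\cA_G^\op,\Sp)$. Theorem~\ref{thm:E} now follows from Proposition~\ref{prop:universe} and the next result.

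\begin{proposition}
There is an equivalence $\Sp^G_\cO\simeq\Fun^\times(\cA_G^\op,\Sp)$, compatible with suspension spectra and fixed points.
\end{proposition}

\begin{proof}
Identify finite $H$-sets with finite $G$-sets over $G/H$. Pullback and the product of $H$-sets make $G/H\mapsto\cA_H$ a functor from $\Orb_G^\op$ to semiadditive symmetric monoidal $\infty$-categories in which the product distributes over sums. Freely adjoining sifted colimits and stabilizing gives a functor $\cD\colon\Orb_G^\op\to\Rings$ with $\cD_H=\Fun^\times(\cA_H^\op,\Sp)$.

Induction of finite sets is left adjoint to restriction on the span categories, because an induced map is admissible if and only if the original map is. This adjunction passes to $\cD$ and gives (T1) for maps of orbits. Axioms (T2) and (T3) for maps of orbits can be checked on generators, where they are the usual identities for finite $G$-sets. So $\cD$ is a $G$-theory by Lemma~\ref{lem:local}. The functors from finite $H$-sets to $\cA_H$ extend to a morphism out of the theory of spaces, so $\Sigma^\infty S_+$ is naturally the object represented by $S$. In particular (a) holds.

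If $K\adm H$ and $S=H/K$, then the spans $*\leftarrow S\to S\times S$ and $S\times S\leftarrow S\to *$ have admissible left legs. They exhibit $S$ as self-dual, so $\cD$ is $\cO$-stable.

For a finite $H$-set $S$, the spectrum $\Gamma^H(S_+)$ is the group completion of the groupoid of admissible $H$-sets over $S$. This is the free symmetric monoidal groupoid on the admissible orbits over $S$. Hence
\[
\Gamma^HX\simeq\bigvee_{(K),\ K\adm H}\Sigma^\infty(X^K)_{hW_HK},
\]
naturally for $X=S_+$, and then for all based $H$-spaces $X$ because both sides preserve colimits. Taking $X=\tEP_H$ gives (b). Taking $X=Q(H/K)$ with $H/K$ inadmissible gives zero, by Lemma~\ref{lem:Q}. Corollary~\ref{cor:recognition} completes the proof.
\end{proof}

\end{document}
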